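\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sE}{\operatorname{E}}
\newcommand{\sP}{\operatorname{P}}

\begin{document}
\title{A short proof of the stability conditions for\\
       a tandem network with feedback admission control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An overloaded tandem queue can sometimes be stabilized by letting its
  input rate depend on the length of the second queue. Leskel\"a (2006)
  found sufficient and necessary conditions for this, which coincide when
  the input rate eventually vanishes. This note derives all of these
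  conditions, including the critical case, from one drift identity. The
  proof uses no auxiliary networks or stationary distributions, and it
  does not depend on which node is the bottleneck. It also gives a
  sharper necessary condition.
\end{abstract}

\section{Introduction}
Suppose that two servers in series are offered more traffic than they can
handle, and that the controller who admits the jobs sees only the second
queue. A backlog may then build up at the first server without the
controller noticing, so it is not obvious which admission rules keep the
network stable.

Leskel\"a~\cite{leskela2006} modeled this situation as follows. Fix service
rates $\mu_1,\mu_2>0$ and an input rate function
$\lambda:\Z_+\to[0,\infty)$, which need not be bounded or monotone. The
queue lengths form the minimal Markov process $X=(X_1,X_2)$ on $\Z_+^2$
whose transition rates for $y\neq x$ are
\[
  q(x,y)=
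  \begin{cases}
    \lambda(x_2), & y=(x_1+1,\,x_2) \quad\text{(arrival)},\\
    \mu_1,        & y=(x_1-1,\,x_2+1),\ x_1>0 \quad\text{(transfer)},\\
    \mu_2,        & y=(x_1,\,x_2-1),\ x_2>0 \quad\text{(departure)},
  \end{cases}
\]
and zero otherwise. The system is denoted by $S(\lambda,\mu_1,\mu_2)$, and
it is called \emph{stable} if $X$ is irreducible and positive recurrent. If
$\lambda(0)=0$, the empty state is absorbing. Hence, as
in~\cite{leskela2006}, we assume throughout that $\lambda(0)>0$, which
makes $X$ irreducible. The problem is:
\begin{description}
\item[(P)] For which $\lambda$, $\mu_1$ and $\mu_2$ is
  $S(\lambda,\mu_1,\mu_2)$ stable?
\end{description}

The main theorem of~\cite{leskela2006}, Theorem~5 there, solves (P) when
$\lambda(n)=0$ for all large $n$. It builds on Theorems~2--4 of that paper,
which concern general $\lambda$. Stability is proved there with a family of
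Lyapunov functions $V_r$, $r>0$. Instability takes three separate arguments,
all relying on a lemma about finite perturbations of generators. Two of
them, one for $\mu_1<\mu_2$ and one for $\mu_1\geq\mu_2$, pass to the limit
in the stationary equations of a sequence of modified networks. The third
treats the critical case by comparing hitting times, which carries
ergodicity through an intermediate process to a saturated network.

Leskel\"a and Resing~\cite{leskela2007} studied the performance of the
network through a censored process with a matrix-geometric stationary law.
There are also general stability criteria in terms of averaged drifts, but
the following two do not cover the results above. That of
Ozawa~\cite{ozawa2018} is for spatially homogeneous two-dimensional
quasi-birth--death processes and leaves out the critical cases. That of
Kapodistria and Shneer~\cite{kapodistria2020} is a sufficient condition for
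processes with bounded rates.

This note shows that Leskel\"a's own functions settle the instability
question as well, once the value $r=0$ is admitted.
Section~\ref{sec:suff} constructs $V_r$ and proves the sufficient condition.
The function and the method in that section are those
of~\cite{leskela2006}, and only the verification is shorter.
Section~\ref{sec:nec} contains the new step, in which a single submartingale
argument for $V_0$ replaces all three instability proofs.
Section~\ref{sec:region} reads off Theorems~3--5 of~\cite{leskela2006}.
Apart from elementary facts about Markov chains, the only result used
without proof is Foster's criterion.

\section{A sufficient condition for stability}
\label{sec:suff}
For $V:\Z_+^2\to\R$, define the mean drift by
\[
  \Delta V(x)=\sum_{y\neq x} q(x,y)\,\bigl(V(y)-V(x)\bigr),
\]
a sum of at most three nonzero terms. Write also
$q(x)=\sum_{y\neq x}q(x,y)$ and $|x|=x_1+x_2$. We use Foster's criterion in
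the following standard form.

\begin{theorem}[Foster~\cite{foster1953}, Tweedie~\cite{tweedie1975}]
  \label{the:foster}
  Consider an irreducible Markov process on a countable set, with finitely
  many transitions out of each state. Suppose that a real function $V$ has
  finite sublevel sets $\{V\leq M\}$, $M\in\R$, and that for some $r>0$ we
  have $\Delta V\leq -r$ outside a finite set. Then the process is
  nonexplosive and positive recurrent.
\end{theorem}

Put $\rho=\mu_1/\mu_2$ and $c_n=1+\rho+\dots+\rho^n$. Let $Z_n$ have the
truncated geometric law $\sP(Z_n=k)=\rho^k/c_n$, $0\leq k\leq n$, and set
\[
  a_n=\sE\lambda(Z_n)=\frac1{c_n}\sum_{k=0}^n\lambda(k)\rho^k,
  \qquad
  b_n=\mu_1\Bigl(1-\frac{\rho^n}{c_n}\Bigr)=\mu_2\Bigl(1-\frac1{c_n}\Bigr).
\]
Since $1/c_n$ decreases to $\max(1-\rho,0)$,
\begin{equation}
  \label{eq:capacity}
  b_n\uparrow\min(\mu_1,\mu_2).
\end{equation}

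Let us give weight $1$ to each job at node~1, and weight $w_j$ to the
$j$-th job at node~2. The total weight is
\[
  V_r(x)=x_1+w_1+\dots+w_{x_2},
\]
where the weights depend on a parameter $r\geq0$ through
\begin{equation}
  \label{eq:weights}
  w_0=0,\qquad \mu_1(w_{n+1}-1)=\mu_2w_n-\lambda(n)-r,\quad n\geq0.
\end{equation}
They may be negative.

\begin{lemma}
  \label{lem:drift}
  For all $r\geq0$ and $(x_1,n)\in\Z_+^2$,
  \begin{align}
    \label{eq:drift}
    \Delta V_r(x_1,n)&=-r-\mu_1(w_{n+1}-1)\,1(x_1=0),\\
    \label{eq:sign}
    \mu_1\rho^n(w_{n+1}-1)&=c_n(b_n-a_n-r).
  \end{align}
\end{lemma}
\begin{proof}
  An arrival changes $V_r$ by $1$, a departure by $-w_n$, and a transfer by
  $w_{n+1}-1$. Because $w_0=0$, this gives for every $n\geq0$
  \[
    \Delta V_r(x_1,n)=\lambda(n)-\mu_2w_n+\mu_1(w_{n+1}-1)\,1(x_1>0),
  \]
  and \eqref{eq:drift} follows from \eqref{eq:weights}. Next,
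  \eqref{eq:weights} can be written as
  \[
    \mu_1\rho^kw_{k+1}-\mu_1\rho^{k-1}w_k=\rho^k(\mu_1-\lambda(k)-r).
  \]
  Summing over $0\leq k\leq n$ yields $\mu_1\rho^nw_{n+1}=c_n(\mu_1-a_n-r)$.
  Subtracting $\mu_1\rho^n$ from both sides gives \eqref{eq:sign}.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{leskela2006}}]
  \label{the:suff}
  If $\varlimsup\sE\lambda(Z_n)<\min(\mu_1,\mu_2)$, then
  $S(\lambda,\mu_1,\mu_2)$ is stable.
\end{theorem}
\begin{proof}
  By \eqref{eq:capacity}, there are $r>0$ and $N$ such that
  $a_n+r\leq b_n$ for $n>N$. By \eqref{eq:sign}, $w_{n+1}\geq1$ for these
  $n$. Hence $V_r(x)\geq|x|-C$ for some constant $C$, and \eqref{eq:drift}
  gives $\Delta V_r\leq-r$ outside $\{0\}\times\{0,\dots,N\}$. Now apply
  Theorem~\ref{the:foster}.
\end{proof}

The statement in \cite{leskela2006} adds that no $V_r$ with $r>0$ satisfies
Foster's criterion unless the above condition holds. We do not need this,
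but it also follows from Lemma~\ref{lem:drift}. Indeed,
$\Delta V_r(0,n)\leq0$ means $a_n\leq b_n-r(1-\rho^n/c_n)=(1-r/\mu_1)b_n$,
and if this holds for all large $n$, then
$\varlimsup a_n<\min(\mu_1,\mu_2)$.

\section{A necessary condition for stability}
\label{sec:nec}
Ruling out positive recurrence by a function with nonnegative drift is a
classical idea; see Tweedie~\cite{tweedie1976} and Sennott, Humblet, and
Tweedie~\cite{sennott1983}. The usual criteria ask for a nonnegative
function and some control of its increments, whereas $V_0$ may be unbounded
below and have exponentially large increments. However, an upper bound is
all that the argument needs. The network supplies one, because it cannot
empty until every job has left through a server of rate $\mu_2$.

\begin{theorem}
  \label{the:nec}
  If $\sE\lambda(Z_n)\geq\min(\mu_1,\mu_2)$ for all large $n$, then
  $S(\lambda,\mu_1,\mu_2)$ is unstable.
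\end{theorem}
\begin{proof}
  Take $r=0$. By \eqref{eq:capacity} and \eqref{eq:sign}, there is an
  $N\geq0$ such that $w_{n+1}\leq1$ for $n>N$. Let
  $F=\{0\}\times\{0,\dots,N\}$. The definition of $V_0$ and
  \eqref{eq:drift} then show that, for some constant $C$,
  \begin{equation}
    \label{eq:sub}
    V_0(x)\leq|x|+C\quad\text{for all }x,
    \qquad
    \Delta V_0(x)\geq0\quad\text{for }x\notin F.
  \end{equation}

  Suppose that the system is stable, and start it from $(m,0)$, where
  $m>\max_FV_0$. The time $T$ at which $X$ first reaches $(0,0)$ has finite
  mean. Let $Y_0,Y_1,\dots$ be the jump chain of $X$. Let $\sigma$ be the
  number of jumps in $[0,T]$, and $D$ the number of departures among them.
  A visit to a state $y$ has mean duration $1/q(y)$, and it ends in a
  departure with probability at most $\mu_2/q(y)$. Therefore
  \[
    \sE D\leq\sE\sum_{k<\sigma}\frac{\mu_2}{q(Y_k)}=\mu_2\sE T<\infty.
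  \]

  Let $\tau=\min\{k:Y_k\in F\}$, so that $\tau\leq\sigma<\infty$ almost
  surely. Each $M_k=V_0(Y_{k\wedge\tau})$ takes finitely many values, and
  $(M_k)$ is a submartingale by \eqref{eq:sub}. Every job present before
  time $T$ has departed by time $T$, so $|Y_{k\wedge\tau}|\leq D$ and hence
  $M_k\leq D+C$. Fatou's lemma, applied to $D+C-M_k\geq0$, now gives
  \[
    m=M_0\leq\varlimsup_{k\to\infty}\sE M_k\leq\sE V_0(Y_\tau)\leq\max_FV_0,
  \]
  which contradicts the choice of $m$.
\end{proof}

\section{The stability region}
\label{sec:region}
To obtain the other stability theorems of \cite{leskela2006}, it only
remains to look at the limiting behavior of $a_n=\sE\lambda(Z_n)$. When
$\rho<1$, let $Z$ have the geometric law $\sP(Z=k)=(1-\rho)\rho^k$,
$k\geq0$.

\subsection{Bottleneck at node 1}
\begin{corollary}[{\cite[Theorem 3]{leskela2006}}]
  Let $\mu_1<\mu_2$. The system is stable if $\sE\lambda(Z)<\mu_1$, and
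  unstable if $\sE\lambda(Z)>\mu_1$.
\end{corollary}
\begin{proof}
  Here $1/c_n\to1-\rho$, so $a_n\to\sE\lambda(Z)\in[0,\infty]$. Apply
  Theorems~\ref{the:suff} and~\ref{the:nec}.
\end{proof}

\subsection{Bottleneck at node 2}
\begin{corollary}[{\cite[Theorem 4]{leskela2006}}]
  \label{cor:node2}
  Let $\mu_1\geq\mu_2$. The system is stable if
  $\varlimsup\sE\lambda(Z_n)<\mu_2$, and in particular if
  $\varlimsup\lambda(n)<\mu_2$. It is unstable if
  $\varliminf\lambda(n)>\mu_2$.
\end{corollary}
\begin{proof}
  Here $\sP(Z_n\leq K)=c_K/c_n\to0$ for each fixed $K$, so
  \[
    \varliminf\lambda(n)\leq\varliminf a_n
    \leq\varlimsup a_n\leq\varlimsup\lambda(n).
  \]
  Apply Theorems~\ref{the:suff} and~\ref{the:nec}.
\end{proof}

An example considered in \cite[Section 3.3]{leskela2006} shows that
Theorem~\ref{the:nec} is strictly stronger than the last assertion.

\begin{example}
  Let $\mu_1\geq\mu_2$, and let $\lambda(n)$ equal $\alpha$ for even $n$ and
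  $\beta$ for odd $n$, where $0<\alpha<\beta$. The probability that $Z_n$
  has the same parity as $n$ tends to $\mu_1/(\mu_1+\mu_2)$. Hence the
  system is
  \[
    \text{unstable if }\ \mu_2<\frac{\mu_1\alpha+\mu_2\beta}{\mu_1+\mu_2},
    \qquad
    \text{stable if }\ \mu_2>\frac{\mu_1\beta+\mu_2\alpha}{\mu_1+\mu_2}.
  \]
  The two thresholds agree when $\mu_1=\mu_2$. By comparison,
  Corollary~\ref{cor:node2} gives instability only for $\mu_2<\alpha$.
\end{example}

\subsection{Input rates that eventually vanish}
We come to the main theorem of \cite{leskela2006}. Since
Theorem~\ref{the:nec} allows equality, the critical case
$\sE\lambda(Z)=\mu_1$ needs no separate treatment.

\begin{theorem}[{\cite[Theorem 5]{leskela2006}}]
  \label{the:main}
  Suppose that there is a $K\in\Z_+$ with $\lambda(n)=0$ for all $n>K$.
  \begin{enumerate}[(i)]
  \item For $\mu_1<\mu_2$, the system is stable if and only if
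    $\sE\lambda(Z)<\mu_1$.
  \item For $\mu_1\geq\mu_2$, the system is stable.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For $n\geq K$ we have $a_n=a_Kc_K/c_n$. This decreases to a limit $a$,
  which equals $\sE\lambda(Z)$ in case (i) and $0$ in case (ii). If
  $a<\min(\mu_1,\mu_2)$, the system is stable by Theorem~\ref{the:suff}.
  Otherwise $a_n\geq a\geq\min(\mu_1,\mu_2)$ for all $n\geq K$, and the
  system is unstable by Theorem~\ref{the:nec}.
\end{proof}

In particular, the threshold rule $\lambda(n)=1(n\leq K)$ stabilizes the
network exactly when $1-\rho^{K+1}<\min(\mu_1,\mu_2)$.

The last proof shows more generally that stability is equivalent to
$\lim a_n<\min(\mu_1,\mu_2)$ whenever $a_n$ is eventually nonincreasing.
This covers every nonincreasing $\lambda$, vanishing or not, because
$a_{n+1}$ is then a convex combination of $a_n$ and
$\lambda(n+1)\leq a_n$.

\section{Conclusion}
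Both halves of the stability analysis in \cite{leskela2006} come down to the
sign of $w_n-1$ for large $n$. If the weights are eventually at least one
for some $r>0$, Foster's criterion gives stability. If they are eventually
at most one for $r=0$, a heavily loaded network cannot empty in finite mean
time. This recovers the stability theorems of \cite{leskela2006} in full,
and it also solves (P) for all nonincreasing input rates.

Problem (P) is not solved here for arbitrary $\lambda$.
Theorems~\ref{the:suff} and~\ref{the:nec} give no answer when
$\sE\lambda(Z_n)$ is below $\min(\mu_1,\mu_2)$ infinitely often while its
upper limit is at least $\min(\mu_1,\mu_2)$.

\end{document}
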